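# Exact delocalization threshold for interacting pairs in the Harper model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two identical particles in the Harper model with potential amplitude $\lambda$ and irrational flux $\alpha/2\pi$. Numerical work indicates that an interaction can create delocalized pairs at $\lambda>2$, where one particle is localized. We prove that such pairs exist and find their exact threshold at strong interaction. For bosons with equal on-site and nearest-neighbor interaction $U$ it is $\lambda_c=\sqrt{2/|\cos(\alpha/2)|}$, which is $2.349\ldots$ at the golden mean. For $\lambda<\lambda_c$ and all large finite $|U|$ there is absolutely continuous spectrum, the participation exponent is $b=1$, and pairs move ballistically. For $\lambda>\lambda_c$ the pair band has no absolutely continuous spectrum, and at the golden mean pairs spread at most logarithmically. The mechanism is an exact separation of variables. For longer box interactions with hard walls it gives power-law transport at any $\lambda$, provided the range is suitably chosen.

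## 1 Introduction

The Harper model [1] is a chain with the quasiperiodic potential $\lambda\cos(\alpha x+\beta)$. For typical $\alpha$ and $\beta$ its eigenstates are extended at $\lambda<2$ and exponentially localized at $\lambda>2$ [2,3].

Early studies of two particles found that a Hubbard interaction $U$ favors localization [4]. The threshold for tightly bound Hubbard pairs even falls as $1/|U|$ [5]. Flach, Ivanchenko and Khomeriki then observed delocalized pairs at $\lambda>2$ [6]. Frahm and Shepelyansky [7] named them Freed by Interaction Kinetic States (FIKS) and followed them numerically up to $N=10946$ sites. For interactions of several ranges they found participation numbers $\xi\propto N^b$ with $b\le1$, and they posed the spectral nature of these states as a mathematical problem. Later numerical work reported that the Hubbard states are fractal [8].

The closest rigorous work is by Bourgain and Kachkovskiy [9]. They prove localization at large $\lambda$, away from energies near the values of the interaction. They also announce, with Jitomirskaya, absolutely continuous (a.c.) spectrum for a strong Hubbard interaction when the two particles see almost opposite potentials. After a shift of one coordinate, that setting can be read as an interaction at a single distance $r$ with $r\alpha$ close to $\pi$ modulo $2\pi$, where the required closeness depends on $U$. It does not cover the interactions of [7] and gives no transition point.

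Here we prove that FIKS pairs exist in the model of [7], at the golden mean flux and with the shortest range beyond the Hubbard case. We also locate the transition exactly in the strong interaction limit, for every irrational flux. The statements on both sides of the transition hold at finite $U$, on the infinite lattice and for unlimited times.

Several ingredients have precedents. Equal interaction at two adjacent distances makes a pair light in a clean chain [10]. The effective chain that we obtain is related to the mosaic lattice [11]. Other reductions of long-range quasiperiodic operators to finite-dimensional dynamics appear in [12].

Section 2 gives the model and the main theorem, and Section 3 reduces the Green function to a tridiagonal matrix. Sections 4 and 5 treat the two sides of the threshold. Section 6 deals with longer ranges, Section 7 with specific fluxes, and Section 8 with the interpretation. Three technical proofs are in the appendices.

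## 2 Model description

We label normalized (anti)symmetrized position states by $s=x_1+x_2$ and $r=|x_1-x_2|$, with $s\equiv r \pmod 2$. Here $r\ge0$ for bosons and $r\ge1$ for fermions. The sum of the two potentials factorizes. With $\psi(s)=(\psi(s,r))_r$, the non-interacting Hamiltonian is

$$
(H_0\psi)(s)=-T[\psi(s+1)+\psi(s-1)]+2\lambda\cos(\beta+\alpha s/2)\,D\psi(s).\tag{1}
$$

The matrix $D$ is diagonal with entries $d_r=\cos(\alpha r/2)$. The nonzero entries of $T$ are $T_{r,r+1}=T_{r+1,r}=\tau_r$, where $\tau_0=\sqrt2$ and $\tau_r=1$ for $r\ge1$. We assume that $\lambda>0$ and that $\alpha/2\pi$ is irrational, so $d_r\neq0$.

The interaction equals $U$ on a finite set $\mathcal S$ of distances:

$$
H=H_0+UP,\qquad P=1_{r\in\mathcal S},\qquad Q=1-P.\tag{2}
$$

The box interaction of range $U_R$ in [7] (the case $w=0$ there) is $\mathcal S=\{r<U_R\}$.

The shift $s\to s+2$ is equivalent to $\beta\to\beta+\alpha$. We call operator families with this property *covariant*. In particular, the spectrum of $H$ does not depend on $\beta$.

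Put $\Lambda=4+2\lambda\ge\|H_0\|$. For $|U|>2\Lambda$ the spectrum in $[U-\Lambda,U+\Lambda]$ is isolated. We call it the *pair band* and denote its spectral projector by $\Pi$. We write $\chi_N$ for the projector on $|s|\le N$.

The flux is *Diophantine with exponent* $\sigma\geq 1$ if $\operatorname{dist}(k\alpha,2\pi\mathbb Z)\ge ck^{-\sigma}$ for all $k\ge1$. The golden mean has $\sigma=1$. The letters $c,C$ denote positive constants that may change from line to line.

**Theorem 1.** *Let $\mathcal S=\{m,m+1\}$ and*

$$
\lambda_c=\frac{\tau_m}{\sqrt{|d_md_{m+1}|}}.\tag{3}
$$

*(a) If $\lambda<\lambda_c$, there are $\delta>0$ and $U_0$ such that the following holds for $|U|\ge U_0$, with $I=(U-\delta,U+\delta)$.*

1. *The set $I\cap\operatorname{spec}H$ is nonempty and lies in the a.c. spectrum for every $\beta$. For almost every $\beta$ the spectrum in $I$ is purely a.c.*

2. *There is a set $\mathcal G\subset I$ of positive Lebesgue measure that carries all spectral measures in $I$ for almost every $\beta$. For $E\in\mathcal G$ and every $\beta$, the equation $H\psi=E\psi$ has two independent solutions that decay exponentially in $r$, uniformly in $s$. Their participation numbers on $N$ sites satisfy $cN\le\xi\le N$ for large $N$.*

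3. *For every $\beta$ and every position state $\varphi=|s,r\rangle$ with $r\in\mathcal S$, there is $v>0$ such that*

$$
\liminf_{t\to\infty}\frac1t\int_0^t\|(1-\chi_{vt})e^{-it'H}\varphi\|^2dt'>0.\tag{4}
$$

*(b) If $\lambda>\lambda_c$ and $|U|$ is large enough, the pair band has no a.c. spectrum for any $\beta$. If the flux is also Diophantine with exponent $\sigma$, then for every position state $\varphi$ and every $p>0$,*

$$
\big\||s|^p\,e^{-itH}\Pi\varphi\big\|\le C\ln^{p\sigma}(2+t)\qquad\text{for all }\beta\text{ and all }t\ge0.\tag{5}
$$

As in [7], $\xi=1/\sum_x\rho_1(x)^2$, where $\rho_1$ is the normalized one-particle density of the state restricted to $N$ sites. Bosons with $U_R=2$ correspond to $m=0$, and fermions with $U_R=3$ to $m=1$.

Conjugation by $(-1)^s$ sends $H(\beta,U)$ to $-H(\beta+\pi,-U)$. We therefore take $U>0$ in the proofs.

## 3 Green's function reduction

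In Sections 3–5 we have $\mathcal S=\{m,m+1\}$, and we put $\tau=\tau_m$ and $\nu=\lambda/\lambda_c$. Each $s$ has exactly one $r(s)\in\mathcal S$ of the same parity, so the range of $P$ is $\ell^2(\mathbb Z)$. Write $E=U+z$. The operator $F_0(z)=PH_0P-z$ is the chain

$$
(F_0u)_s=-\tau(u_{s+1}+u_{s-1})+V_su_s,\qquad V_s=2\lambda d_{r(s)}\cos(\beta+\alpha s/2)-z.\tag{6}
$$

At $z=0$ we substitute $u_s=|d_{r(s)}|^{-1/2}f_s$. The equation $F_0u=0$ becomes

$$
f_{s+1}+f_{s-1}=2\nu\,\operatorname{sgn}(d_{r(s)})\cos(\beta+\alpha s/2)\,f_s.\tag{7}
$$

The sign is absorbed by adding $\pi$ to $\beta$, to $\alpha/2$, or to both, as needed. Thus (7) is a one-particle Harper equation at zero energy, with critical point $\nu=1$. This is the origin of (3).

At finite $U$, virtual transitions out of $\mathcal S$ add hopping of all ranges, which depends on energy and position. We now remove it exactly.

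We work in the complex domain $|z|<\Lambda+3$, $|\operatorname{Im}\beta|<1$, and fix $\kappa=10(1+\sup|V_s|)$. Let $\mathcal A$ consist of the covariant matrices on $\mathbb Z$ whose entries are holomorphic in this domain, $2\pi$-periodic in $\beta$ and real for real arguments, and for which

$$
\|A\|_{\mathcal A}=\sum_k\kappa^{|k|}\sup_{s,z,\beta}|A_{s,s+k}|<\infty .
$$

This is a real Banach algebra, and its norm dominates the operator norm. For large $U$ define

$$
R=Q(U+z-QH_0Q)^{-1}Q,\qquad F=F_0+PH_0RH_0P .
$$

**Lemma 1.** *For large $U$ we have $\|F-F_0\|_{\mathcal A}=O(1/U)$. There is a strictly upper triangular $A\in\mathcal A$ such that, with $M=1+A$, the symmetric matrix $J=M^TFM$ is tridiagonal. Moreover,*

$$
\|A\|_{\mathcal A}+\|J-F_0\|_{\mathcal A}=O(1/U),
$$

*and $W=(P+RH_0P)M$ satisfies $|W(s,r;s')|\le C\kappa^{-|s-s'|-r}$.*

The proof is in Appendix A. The Schur complement formula now gives the exact identities

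$$
(H-E)^{-1}=WJ^{-1}W^T-R,\qquad (H-E)W=(M^T)^{-1}J,\qquad PW=M.\tag{8}
$$

Let $\beta$ be real. Cauchy's estimate gives $\|\partial_zJ+1\|\le1/2$ for $|z|\le\Lambda+2$ and large $U$. Since $J$ is self-adjoint at real $z$,

$$
|\operatorname{Im}\langle u,J(z)u\rangle|\ge\tfrac12|\operatorname{Im}z|\,\|u\|^2 .\tag{9}
$$

For $0<\eta\le1$, let $\mathcal C_\eta$ be the boundary of the rectangle $|\operatorname{Re}z|\le\Lambda+1$, $|\operatorname{Im}z|\le\eta$. The restriction $J_{\mathcal I}$ of $J$ to any finite or infinite interval $\mathcal I$ obeys

$$
\|J_{\mathcal I}(z)^{-1}\|\le2/\eta\qquad(z\in\mathcal C_\eta).\tag{10}
$$

On the horizontal sides this follows from (9), and on the vertical sides from $\|PH_0P\|\le\Lambda$. As $R$ is holomorphic inside the contour,

$$
e^{-itH}\Pi=-\frac1{2\pi i}\oint_{\mathcal C_\eta}e^{-it(U+z)}\,WJ^{-1}W^T\,dz .\tag{11}
$$

Finally, write $J_{s,s+1}=-a_s$, where $a_s=\tau+O(1/U)$, and put $w_s=(u_s,a_{s-1}u_{s-1})^T$. The equation $(Ju)_s=0$ reads

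$$
w_{s+1}=B_sw_s,\qquad B_s=\begin{pmatrix}J_{ss}/a_s&-1/a_s\\ a_s&0\end{pmatrix}.
$$

Here $\det B_s=1$ and $\|B_s\|\le\kappa$. The product $\mathbf B(z,\beta)=B_1B_0$ is an analytic cocycle over $\beta\to\beta+\alpha$, with iterates $\mathbf B_n=B_{2n-1}\cdots B_0$. For real $z$ it takes values in $SL(2,\mathbb R)$ and is homotopic to a constant. We denote its fibered rotation number by $\varrho(z)$.

## 4 Eigenstates and time evolution below the threshold

Let $\nu<1$. Zero belongs to the spectrum of the Harper operator in (7). Indeed, by symmetry its integrated density of states at zero is $1/2$, which is not an allowed gap label [17]. Hence $F_0(0)$ is not invertible. Applying $W(0)$ to approximate null vectors of $F_0(0)$ and using (8), we get

$$
\operatorname{dist}(U,\operatorname{spec}H)=O(1/U).\tag{12}
$$

*Bounded transfer matrices.* Let $\mathcal D$ be the set of real $x$ for which there are $c,p>0$ with

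$$
\operatorname{dist}(x-k\alpha/2\pi,\mathbb Z)\ge c(1+|k|)^{-p}\quad\text{for all }k\in\mathbb Z .
$$

It has full Lebesgue measure. It is invariant under $x\to-x$ and under shifts by $1$ and by $\alpha/2\pi$. We use two known theorems, both valid for every irrational frequency.

**(A)** A Harper cocycle with $\nu<1$, at an energy in the spectrum, is almost reducible [13,14]. This means that there are $h>0$ and a sequence of $PSL(2,\mathbb R)$ conjugacies, analytic in $|\operatorname{Im}\beta|<h$, such that the conjugated cocycles converge uniformly in that strip to a constant matrix.

**(B)** Given $h>0$ and a constant matrix in $SL(2,\mathbb R)$, there is $\epsilon>0$ with the following property. Every analytic $SL(2,\mathbb R)$ cocycle that is within $\epsilon$ of this matrix on the strip of width $h$, and has $2\varrho\in\mathcal D$, is analytically conjugate to a cocycle of rotations. The number $\epsilon$ does not depend on the constants $c,p$ of $2\varrho$. See [15] and [16, Theorem 1.4].

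At $U=\infty$ and $z=0$, a constant diagonal matrix conjugates $\mathbf B$ to the second iterate of the cocycle of (7). By (A), one fixed analytic conjugacy brings $\mathbf B$ within $\epsilon/2$ of a constant. By Lemma 1, the same conjugacy brings it within $\epsilon$ for all real $|z|<\delta$ and all $U\ge U_0$, with suitable $\delta<1$ and $U_0$. A conjugacy changes $2\varrho$ by a multiple of $\alpha/2\pi$ modulo $1$. So (B) gives

$$
\sup_{\beta\in\mathbb R,\;k\le l}\|B_l\cdots B_k\|<\infty\qquad\text{for }E\in\mathcal G:=\{U+z\in I:\ 2\varrho(z)\in\mathcal D\}.\tag{13}
$$

We enlarge $U_0$ so that $I$ meets the spectrum, using (12).

**Lemma 2.** *For almost every $\beta$, the spectral projector of $H$ on $I\setminus\mathcal G$ vanishes.*

This is proved in Appendix B by identifying $2\varrho$ with the integrated density of pair states.

*Absence of singular spectrum.* Fix $E=U+z\in\mathcal G$, any real $\beta$, and a small $\eta>0$. Replacing $z$ by $z+i\eta$ changes each $B_s$ by $O(\eta)$. By (13) and Gronwall's inequality, products of at most $1/\eta$ consecutive matrices $B_s(z+i\eta)$ stay bounded. So do their inverses, since the determinants equal one.

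Let $u=J(z+i\eta)^{-1}\delta_j$, where $\delta_j$ is the unit vector at $j$. It solves the homogeneous equation for $s>j$, and $\|w_{j+1}\|\ge|a_ju_j|$. Together with (9) this gives

$$
c|u_j|^2\le\eta\|u\|^2\le2|u_j| .
$$

Therefore $\eta\|u\|^2\le C$, uniformly in $j$ and $\eta$.

For a position state $\varphi$, the vector $W^T\varphi$ is bounded in $\ell^1$. Thus (8) yields

$$
\operatorname{Im}\langle\varphi,(H-E-i\eta)^{-1}\varphi\rangle=\eta\|(H-E-i\eta)^{-1}\varphi\|^2\le C .\tag{14}
$$

The singular part of a spectral measure is carried by the energies at which the left side diverges as $\eta\to0$ (compare [18]). It therefore gives no weight to $\mathcal G$. By Lemma 2, the spectrum in $I$ is purely a.c. for almost every $\beta$. It follows that $\mathcal G$ has positive Lebesgue measure in every open subinterval of $I$ that meets the spectrum.

*Extended eigenstates.* Let $E\in\mathcal G$. By (13), every nonzero solution of $Ju=0$ has $c\le\|w_s\|\le C$ for all $s$. By (8), $\psi=Wu$ solves $H\psi=E\psi$, and $|\psi(s,r)|\le C\kappa^{-r}$.

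We have $u=M^{-1}P\psi$ with $M^{-1}\in\mathcal A$. So the map $u\mapsto\psi$ is injective, and

$$
c\sqrt N\le\|\chi_Nu\|\le C\|\chi_NP\psi\|+C .
$$

The normalized one-particle density on $N$ sites is then at most $C/N$ at every site. This gives $\xi\ge cN$ and proves (a2).

*Every phase.* Let $\varphi=|j,r(j)\rangle$, and choose the solution $u$ with $w_j=(1,0)^T$. Since $|u_{j+k}|\le\kappa^k$ for $k\geq 0$,

$$
|\langle\varphi,\psi\rangle|=|(Mu)_j|\ge1-\|A\|_{\mathcal A}\ge\tfrac12 .
$$

Take the cutoff $\theta(s)=\max(0,1-\eta|s-j|)$. It has slope at most $\eta$ and support of length $O(1/\eta)$, so $\|(H-E+i\eta)\theta\psi\|\le C\sqrt\eta$. Also,

$$
\langle\varphi,\psi\rangle=\big\langle(H-E-i\eta)^{-1}\varphi,\ (H-E+i\eta)\theta\psi\big\rangle .
$$

Hence the quantity in (14) is also bounded below by a positive constant. For every $\beta$, the spectral measure of $\varphi$ thus has positive a.c. density almost everywhere on $\mathcal G$. This completes (a1).

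Statement (a3) now follows from a version of the Guarneri–Last argument [19], which holds for any $\lambda$.

**Lemma 3.** *Let $U$ be large. If a unit vector $\varphi$ has a nonzero a.c. component in the pair band, then (4) holds for some $v>0$.*

*Proof.* Choose a Borel set $\Delta$ in the pair band such that $\varphi_1=1_\Delta(H)\varphi$ is nonzero and its spectral measure has a bounded density. Formula (11) with $t=0$ and $\eta=1$ gives $\langle s,r|\Pi|s,r\rangle\le C\kappa^{-2r}$. By Plancherel's theorem,

$$
\int_{\mathbb R}\|\chi_Ne^{-it'H}\varphi_1\|^2dt'\le C\sum_{|s|\le N,\,r}\langle s,r|\Pi|s,r\rangle\le C(N+1).
$$

Since $\|\varphi_1\|^2=\langle e^{-it'H}\varphi_1,e^{-it'H}\varphi\rangle$, we also have

$$
\|\varphi_1\|^2\le\|\chi_Ne^{-it'H}\varphi_1\|+\|(1-\chi_N)e^{-it'H}\varphi\| .
$$

Average over $0\le t'\le t$ with $N=vt$. The first term on the right contributes at most $C\sqrt{v+1/t}$. A small $v$ then gives (4). ∎

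## 5 Time evolution above the threshold

Let $\nu>1$ and $\gamma=\ln\nu$. We use large transfer matrices as barriers, following the strategy of [22].

At $U=\infty$, the matrix $e^{2i\beta}\mathbf B$ is a polynomial in $e^{i\beta}$. Its constant term has spectral radius $\nu^2$ for every complex $z$. Herman's subharmonicity argument [20] shows that the Lyapunov exponent of $\mathbf B$ is at least $2\gamma$.

At an irrational frequency, the Lyapunov exponent is continuous on the space of analytic complex cocycles [21]. By compactness, it is at least $\gamma$ for all $|z|\le\Lambda+2$ once $U$ is large. Subadditivity then gives

$$
K_n:=\max_{\beta\in\mathbb R}\|\mathbf B_n(z,\beta)\|\ge e^{\gamma n}.
$$

On $|\operatorname{Im}\beta|\le1/2$ we have $\|\mathbf B_n\|\le\kappa^{2n}$. The three-lines theorem gives $\|\mathbf B_n\|\le\kappa^2K_n$ on $|\operatorname{Im}\beta|\le1/(2n)$. Hence $\|\partial_\beta\mathbf B_n\|\le2n\kappa^2K_n$ on the real axis, and $\|\mathbf B_n\|\ge e^{\gamma n}/2$ on an arc of length $c/n$.

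If $q$ is a continued fraction denominator of $\alpha/2\pi$, any $q$ consecutive points of an orbit of the rotation meet every arc of length $6\pi/q$. Let $q(n)$ be the smallest denominator with $6\pi/q\le c/n$, and put $\ell_n=2q(n)+2n+4$. Then:

- for every irrational flux, $\ell_n\le Cn$ for infinitely many $n$;
- for a Diophantine flux, $\ell_n\le Cn^\sigma$ for all $n$.

By construction, each interval $(j,j+\ell_n)$ contains a block of $2n$ sites whose transfer matrix has norm at least $e^{\gamma n}/2$.

Up to factors bounded above and below in modulus, the four entries of that transfer matrix are $\det J_{\mathcal I}/\prod_{s\in\mathcal I}a_s$. Here $\mathcal I$ is the block with neither, one or both endpoints removed. By Cramer's rule, one of these intervals $\mathcal I=[k,l]$ satisfies $|J_{\mathcal I}^{-1}(k,l)|\le Ce^{-\gamma n}$.

For $s<k$ and $s'>l$, two applications of the resolvent identity give

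$$
J^{-1}(s,s')=J^{-1}(s,k-1)\,a_{k-1}\,J_{\mathcal I}^{-1}(k,l)\,a_l\,J_{[k,\infty)}^{-1}(l+1,s').
$$

With (10) we obtain, for all $j$, all real $\beta$ and all $z\in\mathcal C_\eta$,

$$
\|1_{s\le j}\,J^{-1}\,1_{s\ge j+\ell_n}\|\le C\eta^{-2}e^{-\gamma n}.
$$

The transposed block obeys the same bound.

Insert this in (11) with $\eta=1/(1+t)$. The vector $W^T\varphi$ is exponentially small outside $|s|\le\ell_n$. Each of $J^{-1}$ and $W$ enlarges this region by $\ell_n$, up to the errors just estimated and those from Lemma 1. Therefore

$$
\|(1-\chi_{3\ell_n})e^{-itH}\Pi\varphi\|\le C(1+t)^2e^{-cn}.\tag{15}
$$

Suppose that the pair band had a.c. spectrum. Then $\Pi\varphi$ would have an a.c. component for some position state $\varphi$. Take $t=n^2$ along the sequence with $\ell_n\le Cn$. The bound (15) contradicts Lemma 3 applied to the normalized vector $\Pi\varphi$.

For a Diophantine flux, (15) bounds the norm outside $|s|\le N$ by $C(1+t)^2\exp(-cN^{1/\sigma})$. Use this for $N\ge C'\ln^\sigma(2+t)$ with $C'$ large, and unitarity for smaller $N$. This gives (5) and completes the proof of Theorem 1. ∎

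## 6 Long range interaction

Now let $\mathcal S=\{r<U_R\}$ contain at least two distances, and restrict $T$ and $D$ to $\mathcal S$. The limit $U\to\infty$ is the hard-wall or bag model $H_\infty=PH_0P$. Define

$$
Y=D^{-1}T,\qquad \lambda_*(U_R)=\text{spectral radius of }Y .
$$

The equation $H_\infty\psi=0$ separates. If $Yg=yg$ with $y\ne0$, then by (1) the product $\psi(s,r)=f_sg_r$, restricted to $s\equiv r \pmod 2$, is a solution whenever

$$
f_{s+1}+f_{s-1}=2\nu\cos(\beta+\alpha s/2)f_s,\qquad\nu=\lambda/y .\tag{16}
$$

For two distances, $\lambda_*$ equals the threshold (3). In general $y$ may be complex, so we need the following fact, proved in Appendix C.

**Lemma 4.** *For a Diophantine flux and any $\nu_0<1$, the transfer matrices of (16) are bounded uniformly in their length, in real $\beta$, and in complex $|\nu|\le\nu_0$.*

A single energy with extended states can produce transport, as in the random dimer model [23]. Here it gives the following.

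**Theorem 2.** *Let the flux be Diophantine and $\lambda<\lambda_*(U_R)$. There are $c,v,t_0>0$, independent of $U$, such that*

$$
\int_0^{2\pi}\frac{d\beta}{2\pi}\sum_{s_0\in\{0,1\},\ r\in\mathcal S}\big\|1_{|s-s_0|\ge vt}\,e^{-itH}|s_0,r\rangle\big\|^2\ge\frac ct\tag{17}
$$

*for $t_0\le t\le c|U|$. With $H_\infty$ in place of $H$, this holds for all $t\ge t_0$. Moreover, $\sup_{U_R}\lambda_*(U_R)=\infty$.*

Thus the phase-averaged $p$-th moment of the displacement is at least a constant times $t^{p-1}$. For any $\lambda$, this happens in the bag model for infinitely many ranges.

*Proof.* We first construct a bounded solution that carries a current. Let $\mathcal V\neq0$ be the sum of the generalized eigenspaces of $Y$ with $|y|>\lambda$. The matrix $Y$ is real and anticommutes with $(-1)^r$. So $\mathcal V$ is spanned by real vectors supported on even $r$ or on odd $r$.

The matrix $Y$ is symmetric for the nondegenerate bilinear form $g^TDg'$, so its distinct generalized eigenspaces are orthogonal for this form. Hence $g^TTg'=g^TDYg'$ is nondegenerate on $\mathcal V$. We can therefore pick real $g,g'\in\mathcal V$, supported on even and odd $r$ respectively, with $2g^TTg'=1$.

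Solve (16) with $\nu$ replaced by the matrix $\lambda(Y|_{\mathcal V})^{-1}$, starting from $\psi(0)=g$ and $\psi(1)=ig'$. The result respects $s\equiv r \pmod 2$ and satisfies $H_\infty\psi=0$. This matrix has spectral radius below one. By Lemma 4 and Cauchy's formula, $\psi$ is bounded uniformly in $s$ and $\beta$. With $\Theta=1_{s\ge1}$, its current is

$$
\langle\psi,i[H_\infty,\Theta]\psi\rangle=2g^TTg'=1 .
$$

Next let $\phi=\chi_{Kt}\psi$ and $\mathcal U=e^{-itH_\infty}$. The operator $H_\infty$ is bounded on $\ell^\infty$ and changes $s$ by at most one. For a large constant $K$, the exponential series shows that $e^{-it'H_\infty}\phi=\psi+O(e^{-t})$ at $s=0,1$, for all $0\le t'\le t$. Integrating the current over time gives

$$
\langle\mathcal U\phi,[\Theta,\mathcal U]\phi\rangle=t+o(1).
$$

We have $\|\phi\|\le C\sqrt t$ and $\|\chi_{vt+1}\phi\|\le C\sqrt{vt+1}$. For small $v$ and large $t$ it follows that

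$$
\|[\Theta,\mathcal U](\chi_{Kt}-\chi_{vt+1})\|\ge c .\tag{18}
$$

Each nonzero entry of this operator is, up to sign, an entry of $\mathcal U$ between points whose $s$ differ by at least $vt$. The Hilbert–Schmidt norm dominates the operator norm, and only $O(t)$ initial points occur. Averaging the squared Hilbert–Schmidt norm over $\beta$ and using covariance gives (17) for $H_\infty$.

At finite $U$, the identity $U[P,e^{-itH}]=-[H_0,e^{-itH}]$ gives $\|Qe^{-itH}P\|\le2\Lambda/|U|$. By Duhamel's formula,

$$
\|Pe^{-it(H-U)}P-\mathcal U\|\le2\Lambda^2t/|U| .
$$

So (18), and with it (17), persists for $t\le c|U|$.

It remains to show that $\lambda_*$ is unbounded. Put $b_r=\tau_r^2/(d_rd_{r+1})$ and $n=U_R-1$. Then $\operatorname{tr}Y^4=2\sum b_r^2+4\sum b_rb_{r+1}$. For $r\ge1$,

$$
\sin^2\tfrac\alpha2\;b_r^2=\frac1{d_r^{2}}+\frac1{d_{r+1}^{2}}-\frac{2d_1}{d_rd_{r+1}},\qquad
\sin^2\tfrac\alpha2\;b_rb_{r+1}=\frac1{d_rd_{r+2}}-\frac1{d_{r+1}^{2}} .
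$$

The inverse squares cancel in the trace except at the two ends. The other terms telescope, because

$$
\frac{\sin(k\alpha/2)}{d_rd_{r+k}}=\tan\frac{(r+k)\alpha}2-\tan\frac{r\alpha}2 .
$$

Along any sequence with $d_n\to0$, the numbers $|d_{n-1}|$ stay away from zero, and we get

$$
\operatorname{tr}Y^4=\frac{2+o(1)}{d_n^2\sin^2(\alpha/2)} .
$$

Chebyshev's inhomogeneous approximation theorem [24] gives infinitely many $n$ with $\operatorname{dist}(n\alpha/2\pi-\tfrac12,\mathbb Z)<3/n$. For these, $|d_n|\le C/n$. Since $\operatorname{tr}Y^4\le(n+1)\lambda_*^4$, we conclude that $\lambda_*\ge cn^{1/4}$ along this sequence. ∎

## 7 Dependence on flux values

For bosons with $U_R=2$, formula (3) reads $\lambda_c=\sqrt{2/|\cos(\alpha/2)|}$. For a flux in $(0,1)$ this exceeds $2$ exactly when $1/3<\alpha/2\pi<2/3$. Every irrational flux in that interval therefore has FIKS pairs at large $|U|$ for $2<\lambda<\lambda_c$.

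The table evaluates (3) in three cases. The last flux is the approximation used in [7] for the cold atom experiment [25].

| Flux $\alpha/2\pi$ | Interaction | $\lambda_c$ |
|---|---|---|
| $(\sqrt5-1)/2$ | bosons, $U_R=2$ | $2.35$ |
| $(\sqrt5-1)/2$ | $\mathcal S=\{3,4\}$, either statistics | $3.57$ |
| $(\sqrt{10}-1)/3$ | fermions, $U_R=3$ | $2.93$ |

The last two rows cover the amplitude $\lambda=2.5$ used throughout [7].

For fermions with $U_R=5$, the eigenvalues of $Y$ solve $y^4-(b_1+b_2+b_3)y^2+b_1b_3=0$. At the golden mean $b_1\approx3.74$, $b_2\approx-1.51$ and $b_3\approx12.75$, so $\lambda_*\approx3.22$. Theorem 2 thus applies at $\lambda=2.5$.

For this case [7] reports a delocalized tail of mean energy $10.888$ at $U=10.9$, and FIKS states at $E=7.41$ for $U=7.5$. Both lie close to the separable energy $E=U$. We do not claim that these values of $U$ are large enough for our estimates.

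## 8 Discussion

*Physical origin.* At $E=U$ the relative motion in the bag obeys a Harper equation with amplitude $y$, and the center of mass obeys one with amplitude $2\lambda/y$. The walls of the interaction quantize $y$. When they allow $|y|>\lambda$, the center of mass feels an amplitude of modulus below $2$ and becomes free. For this family of states, this confirms the suggestion of [7] that FIKS pairs follow an effective Aubry–André model, and it fixes the parameters of that model.

*Limits of the results.* The constants $U_0$ and $\delta$ are not explicit, and they depend on $\lambda$, $\alpha$ and $m$. Thus $\lambda_c$ is the transition point as $|U|\to\infty$, and we do not compute its shift at finite $U$. With more than two distances, our transport bound at finite $U$ holds only up to times of order $|U|$. The Hubbard case $U_R=1$ at the golden mean is not covered.

*Fractal states.* With more than two distances, separated channels with $|y|>\lambda$ and $|y|<\lambda$ can coexist. They become coupled at finite $U$ or at $E\ne U$. It would be interesting to know whether this coupling produces the exponents $b<1$ seen in [7].

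## Appendix A: Proof of Lemma 1

Expand $R=\sum_{n\ge0}(U+z)^{-n-1}(QH_0Q)^nQ$. On the complex strip, $\|H_0\|\le\Lambda_1:=4+2\lambda\cosh1$. Each factor $H_0$ changes $s$ and $r$ by at most one. Hence

$$
\|F-F_0\|_{\mathcal A}\le\sum_{n\ge0}\frac{(2n+5)(\kappa\Lambda_1)^{n+2}}{(U-\Lambda-3)^{n+1}}=O(1/U).
$$

The $n$-th term of $RH_0P$ vanishes unless $|s-s'|\le n+1$ and $r\le m+n+2$. So the entries of $P+RH_0P$ are at most $C\kappa^{-|s-s'|-r}$ for large $U$. Multiplication by $M\in\mathcal A$ preserves this bound.

Let $X$ be the shift with $X_{s,s+1}=1$, so that $F_0=-\tau(X+X^T)+V$. Let $[\,\cdot\,]_+$ keep the entries $(s,s+k)$ with $k\ge2$. The symmetric matrix $M^TFM$ is tridiagonal exactly when $[M^TFM]_+=0$.

For strictly upper triangular $A$ we have $[F_0]_+=[A^TF_0]_+=0$ and $[XA]_+=XA$. The condition is therefore equivalent to

$$
A=\tau^{-1}X^T\Big[(V-\tau X^T)A+A^TF_0A+(1+A)^T(F-F_0)(1+A)\Big]_+ .
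$$

The right side is strictly upper triangular. The outer factor $X^T$ moves each diagonal one step toward the main one, which divides the norm by $\kappa$. The first term therefore defines a linear map of norm at most $(1+\sup|V_s|)/\kappa=1/10$.

On a ball of radius $C/U$, the other two terms have Lipschitz constant $O(1/U)$. At $A=0$ they have norm $O(1/U)$. For suitable $C$ and large $U$, the right side is a contraction of this ball, and its fixed point has the required properties. ∎

## Appendix B: Proof of Lemma 2

For a covariant family $O(\beta)$, define the trace per cell

$$
\mathcal T(O)=\int_0^{2\pi}\frac{d\beta}{2\pi}\sum_{s\in\{0,1\},\,r}\langle s,r|O(\beta)|s,r\rangle .
$$

Covariance gives $\mathcal T(O^*O)=\mathcal T(OO^*)$.

We need Sylvester's law of inertia for this trace. Let $O$ be self-adjoint and $O'=Z^*OZ$, with $Z$ covariant and boundedly invertible. The operator $1_{O>0}Z$ is injective on the range of $1_{O'>0}$. Indeed, a vector $u$ that it annihilates has $\langle u,O'u\rangle=\langle Zu,OZu\rangle\le0$.

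The polar decomposition of $1_{O>0}Z1_{O'>0}$ then gives $\mathcal T(1_{O'>0})\le\mathcal T(1_{O>0})$. Exchanging $O$ and $O'$ gives equality. The kernel projectors also have equal trace, since $Z$ maps one kernel onto the other.

For real $|z|<\delta$, take $Z=WP+Q$. By (8),

$$
Z^*(H-U-z)Z=J(z)\oplus(QH_0Q-U-z),
$$

and the second block is strictly negative. Therefore

$$
\mathcal N(z):=\mathcal T(1_{H>U+z})=\mathcal T(1_{J(z)>0})\le2 .
$$

The kernel of $J(z)$ has dimension at most two. A covariant projector of bounded rank has zero trace per cell. So the monotone function $\mathcal N$ has no jumps.

At fixed real $z$, the matrix $J(z)$ is an ordinary ergodic Jacobi matrix with $a_s>0$. By Sturm oscillation theory [17], its number of negative eigenvalues per cell equals the number of sign changes per cell of a real solution of $Ju=0$. Modulo $1$, the latter is $\pm2\varrho(z)$. Hence $2\varrho(z)\equiv\pm\mathcal N(z)\pmod 1$, and $U+z\in\mathcal G$ exactly when $\mathcal N(z)\in\mathcal D$.

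A continuous monotone function maps its Stieltjes measure to Lebesgue measure on its range. Since $\mathcal D$ has full measure, $\mathcal T(1_{I\setminus\mathcal G}(H))=0$. By covariance, all diagonal entries of this projector vanish for almost every $\beta$. ∎

## Appendix C: Proof of Lemma 4

Put $[k]=2\sin(k\alpha/2)$ and $[k]!=[1]\cdots[k]$, with $[0]!=1$. Consider the series of $q$-Bessel type

$$
\Phi_\nu(x)=\sum_{j,k\ge0}\frac{(-1)^j\,\nu^{j+k}\,e^{ijk\alpha/2}}{[j]!\,[k]!}\,e^{i(j-k)x}.
$$

To prove convergence we use, following Hardy and Littlewood [26], the identity of formal power series

$$
\sum_{k\ge0}\frac{\nu^k}{\prod_{j=1}^k(1-e^{ij\alpha})}=\exp\sum_{j\ge1}\frac{\nu^j}{j(1-e^{ij\alpha})} .
$$

For a Diophantine flux the right side is holomorphic in $|\nu|<1$. Since $|1-e^{ij\alpha}|=|[j]|$, the series $\Phi_\nu$ converges absolutely, uniformly in real $x$ and locally uniformly in $|\nu|<1$.

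The two sequences

$$
f^\pm_s=(\pm i)^s\,\Phi_{\pm\nu}(\beta+\alpha s/2)
$$

solve (16). Indeed, comparing the coefficients of $\nu^{j+k}e^{i(j-k)x}$ reduces the equation to

$$
[j-k]=[j]e^{-ik\alpha/2}-[k]e^{-ij\alpha/2},
$$

which is the subtraction formula for the sine.

Their Wronskian is continuous in $\beta$ and invariant under $\beta\to\beta+\alpha$, so it does not depend on $\beta$. It is holomorphic in $\nu$ and has modulus $2$ at $\nu=0$. Choose a circle $|\nu|=\nu_1\in(\nu_0,1)$ on which it has no zero.

On this circle the fundamental matrix formed from $f^\pm$ and its inverse are uniformly bounded, and hence so are all transfer matrices. These are polynomials in $\nu$, so the maximum principle extends the bound to the disc. ∎
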